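\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Tail-induced loss of conservation laws and current relaxation\\ in long-range interacting quantum lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hard-core bosons on a chain with nearest-neighbor hopping and an interaction tail $r^{-\alpha}$, which has been observed numerically to induce equilibration. For every $\alpha>0$ and every nonzero strength of the tail, we prove that energy and particle number are the only conserved quantities in a wide class. It includes few-body charges with arbitrarily slow decay and quasi-local charges with exponential tails of any rate, and it contains no oscillating mode. For $\alpha\le1/2$ we prove, with no assumption on the charges or the spectrum, that the time-averaged current relaxes at infinite temperature, so the Drude weight vanishes at every filling. Both effects come from the force exerted by distant particles. Neither requires Poisson statistics of the tail energies, which we show to fail in the thermodynamic limit for every integer $\alpha$, including the dipolar value.
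\end{abstract}
\maketitle

\section{Introduction}

Whether an isolated quantum system thermalizes depends on what it conserves \cite{DAlessio}. Hard-core bosons with nearest-neighbor (NN) interactions form the XXZ chain, which has infinitely many local charges and also quasi-local ones with exponential tails \cite{Prosen,Ilievski}. Such operators protect ballistic currents \cite{Mazur,Zotos} and can sustain permanent oscillations \cite{Medenjak}. Starting with Shiraishi \cite{Shiraishi}, the absence of extra charges has been proved for many chains \cite{Shiraishi2,Hokkyo,DeRoeck}. These proofs treat finite-range Hamiltonians and strictly local densities, and Ref.~\cite{DeRoeck} poses the extension to quasi-local charges as an open question.

Dipolar gases in optical lattices add a power-law tail to the interaction \cite{Experiments}. By diagonalizing small chains, Li \cite{Li} found that the tail makes Fock states equilibrate and produces Wigner-Dyson level statistics. The explanation offered there is that, for any exponent, the tail energies of the Fock states act as independent random variables. Existing theorems do not confirm this picture. General thermalization results assume nondegenerate energy gaps \cite{Choi}. For long-range spin chains, Song \emph{et al.} \cite{Song} determined when the current is exactly conserved, and left partial conservation open. A long-range model could also hide few-body charges of unbounded range, as the Haldane-Shastry chain does \cite{HS}.

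Here we give rigorous results that hold in the thermodynamic limit at fixed couplings. Theorem~\ref{T1} shows that a tail with any exponent removes all nontrivial few-body and quasi-local charges. It applies to the exact couplings of Ref.~\cite{Li}. Theorem~\ref{T2} proves that the current relaxes for $\alpha\le1/2$. Theorem~\ref{T3} shows that the proposed Poisson law of the tail energies fails for integer exponents. We do not prove Wigner-Dyson statistics or the relaxation of the on-site density.

\section{The model}

We consider hard-core bosons with
\begin{equation}
H=\sum_xK_x+\sum_{x<y}W(y-x)\,\hat n_x\hat n_y+\sum_xh_x\hat n_x,\qquad
K_x=-t\,(\hat a^\dagger_{x+1}\hat a_x+\mathrm{H.c.}).
\end{equation}
The function $W$ is even, $W(1)$ is any real number, and $W(r)=Vr^{-\alpha}$ for $r\ge2$. We assume $\alpha>0$, real nonzero $t$ and $V$, and a bounded real potential $h_x$. The model of Ref.~\cite{Li} has $\alpha=3$, $W(1)=V=2t$ and $h_x=0$. Setting $V=h_x=0$ gives the integrable NN model.

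Put $\sigma_x^+=\hat a_x^\dagger$, $\sigma_x^-=\hat a_x$ and $z_x=2\hat n_x-1$. On the infinite chain we drop constants and a multiple of the particle number $N=\frac12\sum_xz_x$. The interaction is then $\frac14\sum_{x<y}W(y-x)z_xz_y$.

A \emph{monomial} is a nonempty finite product $B=\sigma^\delta z_A$ on distinct sites. It has a \emph{flip} $\sigma_x^\pm$ wherever $\delta_x=\pm1$, and a factor $z_y$ for each $y\in A$. Its \emph{order} $|B|$ is the number of factors, and its \emph{diameter} is that of its support. We call $\sum_x\delta_xx^\ell$ its $\ell$th \emph{moment}.

The commutator of the interaction with $B$ is $\sum_{y\notin\supp\delta}\varphi_\delta(y)z_yB$, where
\begin{equation}
\varphi_\delta(y)=\tfrac12\sum_x\delta_xW(y-x).
\end{equation}
If $\delta\neq0$, expansion in $1/y$ gives
\begin{equation}\label{multipole}
\varphi_\delta(y)\sim c_\delta\,y^{-\alpha-\ell}\quad(y\to+\infty),\qquad c_\delta\ne0,
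\end{equation}
where $\ell$ is the index of the first nonzero moment. Since a Vandermonde matrix is invertible, $\ell\le|B|-1$.

For the hopping operator $S=\sigma_x^+\sigma_y^-+\sigma_x^-\sigma_y^+$ on a bond $\{x,y\}$, the nonzero commutators are
\begin{equation}\label{hop}
\begin{aligned}
{}[S,\sigma_x^\pm]&=\mp z_x\sigma_y^\pm, &\qquad [S,z_x]&=2(\sigma_x^-\sigma_y^+-\sigma_x^+\sigma_y^-),\\
[S,\sigma_x^\pm z_y]&=\mp\sigma_y^\pm, & [S,\sigma_x^+\sigma_y^-]&=\tfrac12(z_y-z_x),
\end{aligned}
\end{equation}
and those with $x$ and $y$ exchanged. Hopping thus changes the order and the first moment by $\pm1$, and it preserves the zeroth moment.

\section{Tail-induced loss of conservation laws}

Let $Q=\sum_Bq(B)B$ be a formal sum on the infinite chain. We measure the tail of its $k$-body part by
\begin{equation}
M_k(R)=\sup\{|q(B)|:\ |B|=k,\ \operatorname{diam}B\ge R\},
\end{equation}
and we always assume
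\begin{equation}\label{decay}
M_k(0)<\infty,\qquad M_k(R)\to0\ \text{ as }R\to\infty,\qquad\text{for each }k.
\end{equation}
For $\alpha\le1$ the energy of an added particle is not absolutely summable, so in that range we consider only $Q$ that conserve $N$. Every $\varphi_\delta$ that occurs is then summable.

The equation $[H,Q]=\omega Q$ describes a charge if $\omega=0$ and an oscillating mode otherwise. We read it coefficient by coefficient. At the monomial $\Gamma=\sigma^\delta z_A$ it says
\begin{equation}\label{master}
\sum_{y\in A}\varphi_\delta(y)\,q(\sigma^\delta z_{A\setminus y})
+\sum_{y\notin\supp\Gamma}\varphi_\delta(y)\,q(\Gamma z_y)
+\Big(\sum_xh_x\delta_x-\omega\Big)q(\Gamma)+T(\Gamma)=0 .
\end{equation}
The hopping term $T(\Gamma)$ is a combination of $O(|\Gamma|)$ coefficients $q(B)$, with weights fixed by Eq.~(\ref{hop}). Each such $B$ arises from $\Gamma$ by a change on a single bond. Either two factors, at least one of them a flip, are replaced by one factor, or one factor is replaced by two that include a flip.

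\begin{theorem}\label{T1}
Let $Q$ satisfy Eq.~(\ref{decay}) and $[H,Q]=\omega Q$ with $\omega\in\mathbb C$.

(a) Suppose that, for some $k_0$, $M_k(R)=O(R^{-\alpha-k})$ for each $k>k_0$. Then $Q=aH+bN$ for some constants $a,b$.

(b) Suppose instead that $M_k(R)=o(R^{-\alpha-1})$ for each $k$, and that $\sum_A|q(\sigma^\delta z_A)|^2<\infty$ for each $\delta\ne0$. Then $Q=bN$.

In both cases $Q=0$ if $\omega\neq0$.
\end{theorem}

No translation invariance and no uniformity in $k$ is assumed. Part (a) covers all charges of bounded order, however slowly they decay. It also covers sums of densities that can be uniformly approximated on range $R$ with an error smaller than any power of $R$, as well as sums of the two types. In particular, an arbitrarily weak tail rules out exponentially localized integrals of motion in any potential $h_x$. For the dipolar chain, part (b) replaces the order-dependent power by $R^{-4}$. The theorem is false for the NN model, so the tail is responsible.

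\subsection*{Reduction to bounded order}

The first step probes a monomial with one distant particle.

\begin{lemma}\label{far}
Let $B=\sigma^\delta z_A$ have order $k$ and $\delta\ne0$. There are constants $C_B,c_B$ such that, for large $y$,
\[
|\varphi_\delta(y)\,q(B)|\le C_B\,(M_k+M_{k+1}+M_{k+2})(y-c_B).
\]
\end{lemma}

\begin{proof}
Take $\Gamma=Bz_y$ in Eq.~(\ref{master}). One term is $\varphi_\delta(y)q(B)$. Every other term involves a monomial of order $k$, $k+1$ or $k+2$ whose support contains $y$ and a site of $B$. The absolute values of the weights have a sum bounded uniformly in $y$.
\end{proof}

\begin{lemma}\label{diag}
If $q$ vanishes on all monomials with flips of orders $k$, $k+1$ and $k+2$, then $q(z_A)$ is the same for all $|A|=k$. For $k\ge2$ it is zero.
\end{lemma}

\begin{proof}
At $\Gamma=\sigma_x^+\sigma_{x+1}^-z_A$ with $|A|=k-1$, Eq.~(\ref{master}) reduces to $q(z_xz_A)=q(z_{x+1}z_A)$. Such moves connect any two $k$-element sets. For $k\ge2$ the common value vanishes by Eq.~(\ref{decay}).
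\end{proof}

In case (a), let $B$ have flips and order $k>k_0$. The right side in Lemma~\ref{far} is $O(y^{-\alpha-k})$, while $|\varphi_\delta(y)|\ge c\,y^{-\alpha-k+1}$ by Eq.~(\ref{multipole}). Hence $q(B)=0$, and Lemma~\ref{diag} shows that $Q$ has bounded order. This case is completed in the next subsection.

In case (b), the same comparison gives $q(B)=0$ whenever the zeroth or the first moment of $B$ is nonzero. Fix $\delta\ne0$ for which both moments vanish. Then $T(\sigma^\delta z_A)=0$ for all $A$, since hopping changes the first moment. Regard the $z_y$ with $y\notin\supp\delta$ as independent fair signs, and put
\[
G=\sum_Aq(\sigma^\delta z_A)z_A\in L^2,\qquad \Phi=\sum_{y\notin\supp\delta}\varphi_\delta(y)z_y\in L^\infty .
\]
Equation~(\ref{master}) states that $(\Phi+\sum_xh_x\delta_x-\omega)\,G=0$. A sum of $m$ nonzero reals with independent fair signs takes any given value with probability $O(m^{-1/2})$ \cite{Erdos}. Infinitely many $\varphi_\delta(y)$ are nonzero, so conditioning on all but $m$ signs shows that $\Phi$ has no atoms. Thus $G=0$. All coefficients with flips therefore vanish, and Lemma~\ref{diag} gives $Q=bN$. This proves (b).

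\subsection*{Few-body charges}

As in Ref.~\cite{Shiraishi} we examine the highest terms of the commutator, but we rank them by order, because their range is unbounded. The argument resembles Poincar\'e's classical one: a polynomial charge cannot absorb the energy denominators.

Let $\psi$ be a function on the $m$-element subsets of a set $\Omega$ of sites. A \emph{tuple} consists of vectors $v_1,\dots,v_m$ with finite, pairwise disjoint supports in $\Omega$. We set
\[
\psi[v_1,\dots,v_m]=\sum_{y_1,\dots,y_m}v_1(y_1)\cdots v_m(y_m)\,\psi(\{y_1,\dots,y_m\}),
\]
and write $\mathbf 1_y$ for the unit vector at $y$. Given a function $\varphi$ on sites, let $\varphi(v)=\sum_y\varphi(y)v(y)$, and call $v$ \emph{null} if $\varphi(v)=0$.

Suppose $\psi\ne0$. Let $s$ be the least number of non-null vectors in a tuple on which $\psi$ is nonzero. Take any tuple with exactly $s$ non-null vectors, one of which is $u$. If $w$ is supported in $\Omega$ away from the remaining vectors, then
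\begin{equation}\label{exchange}
\psi[\dots,w]=\frac{\varphi(w)}{\varphi(u)}\,\psi[\dots,u].
\end{equation}
Indeed, $w-u\,\varphi(w)/\varphi(u)$ is null, and substituting it for $u$ leaves only $s-1$ non-null vectors. A first consequence is a version of the known injectivity of inclusion matrices \cite{Gottlieb}.

\begin{lemma}\label{inj}
Let $\varphi$ be nonzero at infinitely many sites of $\Omega$. If $\sum_{y\in A}\varphi(y)\psi(A\setminus y)=0$ for all $A\subset\Omega$ with $|A|=m+1$, then $\psi=0$.
\end{lemma}

\begin{proof}
Otherwise choose a tuple $v$ with $\psi[v]\neq0$ and $s$ non-null vectors. Choose $y\in\Omega$ outside its supports with $\varphi(y)\ne0$. Evaluating the hypothesis on $(v,\mathbf 1_y)$ and using Eq.~(\ref{exchange}) gives $(1+s)\varphi(y)\psi[v]=0$, a contradiction.
\end{proof}

\begin{lemma}\label{top}
Let $Q$ satisfy Eq.~(\ref{decay}) and have order at most $k\ge2$. Suppose $[H,Q]$ has no term of order $k+1$. Then the $k$-body part of $Q$ vanishes if $k\ge3$, and is a multiple of that of $H$ if $k=2$.
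\end{lemma}

\begin{proof}
We use only Eq.~(\ref{master}) at order $k+1$, which involves only coefficients of order $k$.

\emph{Step 1: equations for the flip-free terms.} For a bond $(i,i+1)$ put
\begin{gather*}
I_i=\{i-1,i,i+1,i+2\},\qquad d_i=\mathbf 1_i-\mathbf 1_{i+1},\qquad \varphi_i(y)=\tfrac12[W(y-i)-W(y-i-1)],\\
g_i(A)=q(z_iz_A)-q(z_{i+1}z_A),\qquad p_i(A')=-q(\sigma_i^+\sigma_{i+1}^-z_{A'})/2t .
\end{gather*}
Here $|A|=k-1$, $|A'|=k-2$, and both sets avoid $I_i$. At $\Gamma=\sigma_i^+\sigma_{i+1}^-z_A$, Eq.~(\ref{master}) reads
\begin{equation}\label{div}
g_i(A)=\sum_{y\in A}\varphi_i(y)\,p_i(A\setminus y).
\end{equation}
For $j\ge i+3$, the number $c_{ij}=\varphi_i(d_j)=\varphi_j(d_i)$ is nonzero because $r^{-\alpha}$ is strictly convex. By the definition of $g_i$, any tuple $v$ of $k-2$ vectors avoiding $I_i\cup I_j$ satisfies
\begin{equation}\label{cross}
g_i[v,d_j]=g_j[v,d_i].
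\end{equation}

\emph{Step 2: all $g_i$ vanish.} If $k=2$, Eqs.~(\ref{div}) and (\ref{cross}) give $c_{ij}p_i=c_{ij}p_j$, so $p_i$ is independent of $i$. The Hamiltonian satisfies the hypotheses of the lemma and has $p_i=1/2$. After subtracting a multiple of $H$ we thus have $p_i=0$ and $g_i=0$.

Let $k\ge3$ and suppose $g_i\ne0$. Define null vectors and $s$ using $\varphi=\varphi_i$ and $\psi=g_i$. Equation~(\ref{div}) gives $s\ge1$. Choose a tuple $(v,u)=(v_1,\dots,v_{k-2},u)$ with $s$ non-null vectors, $\varphi_i(u)\ne0$ and $g_i[v,u]\ne0$. Fix distinct sites $y_1,\dots,y_{k-2}$ outside $I_i$ and outside all these supports, with $\varphi_i(y_a)\neq0$. For large $j$ define
\[
v_a^j=v_a+\epsilon_a\mathbf 1_{j+2+a}+\epsilon_a'\mathbf 1_{y_a}
\]
by the two conditions $\varphi_j(v_a^j)=0$ and $\varphi_i(v_a^j)=\varphi_i(v_a)$. As $j\to\infty$, the matrix of this linear system tends to a diagonal matrix with the nonzero entries $\frac12[W(a+2)-W(a+1)]$ and $\varphi_i(y_a)$. Its right side tends to zero. The system is therefore solvable, and $\epsilon_a,\epsilon_a'\to0$.

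The tuple $(v^j,u)$ still has $s$ non-null vectors. Applying Eqs.~(\ref{exchange}), (\ref{cross}) and (\ref{div}) in turn gives
\[
\frac{c_{ij}}{\varphi_i(u)}\,g_i[v^j,u]=g_i[v^j,d_j]=g_j[v^j,d_i]=c_{ij}\,p_j[v^j].
\]
Cancel $c_{ij}$ and let $j\to\infty$. Since the coefficients are bounded, $g_i[v^j,u]\to g_i[v,u]\neq0$ and $p_j[v^j]-p_j[v]\to0$. Since $k\ge3$, $p_j[v]$ involves only monomials whose diameter diverges, so it tends to zero. This is a contradiction.

\emph{Step 3: all terms of order $k$ vanish.} Let $|A|=k$, and suppose the largest element of $A$ exceeds the others by at least $2$. By Step 2, this element can be moved arbitrarily far to the right without changing $q(z_A)$. Hence $q(z_A)=0$.

For a monomial $B$, let $\Omega_B$ be the set of even sites that exceed every site of $B$ by at least $2$. We claim that $q(Bz_A)=0$ for all $A\subset\Omega_B$ with $|A|=k-|B|$, provided $B$ has flips or $|B|<k$. For flip-free $B$ this was just shown. For $B$ with flip pattern $\delta\ne0$ we use induction on $|B|$.

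Take $\Gamma=Bz_A$ in Eq.~(\ref{master}), with $A\subset\Omega_B$ and $|A|=k-|B|+1$. No site of $A$ is adjacent to $B$. Apart from
\[
\sum_{y\in A}\varphi_\delta(y)\,q(Bz_{A\setminus y}),
\]
every term is therefore a multiple of some $q(B'z_A)$ with $|B'|=|B|-1$ and $\supp B'\subset\supp B$. These terms are absent if $|B|=1$. Otherwise they vanish, by the induction hypothesis or by the flip-free case. Equation~(\ref{multipole}) and Lemma~\ref{inj} now give the claim.

For $|B|=k$, the claim says that all $k$-body coefficients with flips vanish. Lemma~\ref{diag}, whose proof uses only order $k+1$, removes the flip-free ones.
\end{proof}

We can now finish the proof of (a). Since $Q$ has bounded order, Lemma~\ref{top} gives $Q=aH+Q_1$ with $Q_1$ of order one, and $[H,Q_1]=\omega(aH+Q_1)$. The coefficient of $\sigma_x^\pm z_y$ with $y$ distant shows that $Q_1$ has no flips. The coefficient of $z_xz_y$ then gives $\omega a=0$, and that of $\sigma_x^+\sigma_{x+1}^-$ gives $Q_1=bN$. Thus $[H,Q]=0$ and $\omega Q=0$. \hfill$\square$

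\section{Tail-induced relaxation of the current}

We next turn to real-time dynamics. Take a ring of $L$ sites with $h_x=0$, and let $|r|$ be the distance on the ring. Let $\langle\cdot\rangle$ be the infinite-temperature state at filling $0<\rho<1$. It is the average over Fock states in which each site is occupied independently with probability $\rho$. The scalar product $(O,O')=\langle O^\dagger O'\rangle/L$ and its norm $\|\cdot\|$ are invariant under time evolution.

The current is $J=\sum_xj_x$ with $j_x=it(\hat a_{x+1}^\dagger\hat a_x-\mathrm{H.c.})$. Its memory is measured by
\begin{equation}
D_L(\tau)=\Big\|\frac1\tau\int_0^\tau J(\tau')\,d\tau'\Big\|^2 ,
\end{equation}
whose long-time limit is the Drude weight up to normalization. For the NN model with $\rho\ne1/2$, the Mazur bound keeps $D_L(\tau)$ away from zero \cite{Mazur,Zotos}.

In this section monomials are built from $\hat a_x^\dagger$, $\hat a_x$ and $\nu_x=\hat n_x-\rho$. They are mutually orthogonal and satisfy $\langle B^\dagger B\rangle\le1$. Positive constants $C,c$ depend only on $\alpha,t,V,W(1)$ and $\rho$.

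\begin{theorem}\label{T2}
(a) If $\tau_*=\min(\tau,L)\ge128$, then
\[
D_L(\tau)\le\frac{C}{\ln\tau_*}\quad(0<\alpha<\tfrac12),\qquad
D_L(\tau)\le\frac{C}{\ln\ln\tau_*}\quad(\alpha=\tfrac12).
\]
The Drude weight thus vanishes in either order of the limits $\tau,L\to\infty$.

(b) Let $\alpha>1/2$, and let $Q$ be any operator commuting with $H$. For every integer $8\le R\le L/16$,
\[
|(Q,J)|\le C\,R^{\alpha-1/2}\,\|Q_{\ge2R}\|,
\]
where $Q_{\ge2R}$ is the part of $Q$ made of monomials of diameter at least $2R$.
\end{theorem}

Part (a) includes the extreme exponent $\alpha=10^{-4}$ examined in Ref.~\cite{Li}. For $\alpha=3$, part (b) shows that a charge can protect the current only if its tail has norm at least of order $R^{-5/2}$ at every scale.

An external tilt suppresses the current at infinite temperature, because a net displacement costs energy \cite{Nandy}. Here distant density fluctuations supply the tilt. Dephasing by distant Ising spins is classical in models without hopping \cite{EmchRadin}. With hopping, we must also control the motion of the distant particles.

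\subsection*{One length scale}

Let $\lambda_R=R^{2\alpha-1}\sum_{r=1}^Rr^{-2\alpha}$, so that $\lambda_R\ge1$.

\begin{lemma}\label{scale}
For each integer $8\le R\le L/16$ there are operators $X_R,Y_R,Z_R$ and a real number $\mu_R$ with
\begin{equation}\label{decomp}
i[H,X_R]=\mu_RJ+Y_R+Z_R,
\end{equation}
\[
|\mu_R|\ge c,\qquad \|X_R\|^2\le CR^2\lambda_R,\qquad \|Y_R\|^2\le C\lambda_R,\qquad \|Z_R\|^2\le C .
\]
The monomials of $Y_R$ have diameter between $2R$ and $7R$. Each monomial of $Z_R$ has diameter at least $2R$. It consists of a hop across a bond $(x,x+1)$ and two factors $\nu$, the nearer of which is at a distance between $R$ and $5R$ from $x$.
\end{lemma}

\begin{proof}
A dot denotes $i[H,\cdot]$. Put $F(r)=W(r)-W(r-1)$ for $r\ne0,1$, so that $|F(r)|\le C|r|^{-\alpha-1}$. Put also $\kappa_x=i[K_{x-1},K_x]$, which acts on three sites. Then
\begin{equation}\label{eom}
\dot\nu_x=j_{x-1}-j_x,\qquad
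\dot K_x=\kappa_x-\kappa_{x+1}+\sum_{w\ne x,x+1}F(w-x)\,\nu_wj_x .
\end{equation}
For any symmetric function $\gamma$,
\begin{equation}\label{pair}
\frac{d}{d\tau}\sum_{\{x,w\}}\gamma(x,w)\nu_x\nu_w
=\sum_x\sum_{w\ne x,x+1}[\gamma(x+1,w)-\gamma(x,w)]\,\nu_wj_x ,
\end{equation}
because $\nu_x\nu_{x+1}$ commutes with $K_x$.

Let $W_R(r)=W(r)-W(R)$ for $1\le|r|\le R$, and $W_R(r)=0$ otherwise. For $r\neq0,1$, the truncated force $F_R(r)=W_R(r)-W_R(r-1)$ equals $F(r)$ if $-R<r\le R$ and vanishes elsewhere. Write $F^>=F-F_R$. We multiply a truncated energy density by a distant density fluctuation:
\begin{gather*}
X_R=\sum_{x,y}\theta(y-x)\,\nu_yE_x,\qquad E_x=K_x+\tfrac12\sum_wW_R(w-x)\nu_x\nu_w,\\
\theta(r)=R^\alpha\max\{0,\,1-|r-4R|/R\}.
\end{gather*}
The weight $\theta$ is supported in $3R<r<5R$ and has Lipschitz constant $R^{\alpha-1}$.

For fixed $y$, apply Eq.~(\ref{pair}) with $\gamma(x,w)=\frac12[\theta(y-x)+\theta(y-w)]W_R(w-x)$. One has
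\begin{align*}
\gamma(x+1,w)-\gamma(x,w)&=-\theta(y-x)F_R(w-x)+\beta_{xyw},\\
\beta_{xyw}&=\tfrac12[\theta(y-x-1)-\theta(y-x)]W_R(w-x-1)-\tfrac12[\theta(y-w)-\theta(y-x)]F_R(w-x).
\end{align*}
The first term cancels the near part of the force in Eq.~(\ref{eom}). The remainder obeys $|\beta_{xyw}|\le CR^{\alpha-1}|w-x|^{-\alpha}$, and it vanishes unless $|w-x|\le R$ and $2R<y-x<6R$. Summation by parts gives
\begin{align}
\dot X_R={}&\sum_{x,y}[\theta(y-x+1)-\theta(y-x)]\,(j_yE_x-\nu_y\kappa_x)
+\sum_{x,y,w}\beta_{xyw}\,\nu_y\nu_wj_x\nonumber\\
&+\sum_{x,y,w}\theta(y-x)F^>(w-x)\,\nu_y\nu_wj_x ,\label{Xdot}
\end{align}
where $w\neq x,x+1$. In the last sum, the terms with $w\ne y$ define $Z_R$. For $w=y$ we use $\nu_y^2=\rho(1-\rho)+(1-2\rho)\nu_y$. The constant part yields $\mu_RJ$, with
\[
\mu_R=\rho(1-\rho)\sum_r\theta(r)F(r).
\]
On the support of $\theta$, the force has a fixed sign and $|F|\ge\alpha|V|(5R)^{-\alpha-1}$. Since $\sum_r\theta(r)=R^{\alpha+1}$, we get $|\mu_R|\ge c$. The remaining terms form $Y_R$. The statements on supports follow by inspection.

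In each sum, a given monomial arises from a bounded number of index choices. By orthogonality, each squared norm is at most $C$ times the sum of the squared coefficients at fixed $x$. The two sums in the first line of Eq.~(\ref{Xdot}) contribute at most $CR\cdot R^{2\alpha-2}\sum_{r\le R}r^{-2\alpha}=C\lambda_R$. The term linear in $\nu_y$ contributes at most $C\sum_r\theta(r)^2F(r)^2\le C/R$. Finally,
\[
\|Z_R\|^2\le C\sum_r\theta(r)^2\sum_{r'}F^>(r')^2\le CR^{2\alpha+1}R^{-2\alpha-1}=C,\qquad
\|X_R\|^2\le CR^{2\alpha+1}\sum_{r\le R}r^{-2\alpha}=CR^2\lambda_R .
\qedhere
\]
\end{proof}

If $Q$ commutes with $H$, then $(Q,\dot X_R)=0$. Equation~(\ref{decomp}) gives $\mu_R(Q,J)=-(Q_{\ge2R},Y_R+Z_R)$. Since $\lambda_R\le CR^{2\alpha-1}$ for $\alpha>1/2$, this proves part (b).

\subsection*{Sum over length scales}

A single scale leaves a remainder as large as $J$ itself. The gain in part (a) comes from the orthogonality of the remainders at different scales.

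Let $m_0$ be the largest integer with $8^{m_0}\le\tau_*/16$, and let $R$ run over $8,8^2,\dots,8^{m_0}$. By the support properties in Lemma~\ref{scale}, the $Y_R$ are mutually orthogonal, and so are the $Z_R$. Define
\[
X=\sum_R\frac{X_R}{\mu_R\lambda_R},\qquad Y=\sum_R\frac{Y_R+Z_R}{\mu_R\lambda_R},\qquad \Lambda=\sum_R\frac1{\lambda_R}.
\]
Then $\dot X=\Lambda J+Y$, with $\|Y\|^2\le C\Lambda$ and $\|X\|\le C\,8^{m_0}\le C\tau$. Integrating over time and using the invariance of the norm,
\begin{equation}
\Lambda\sqrt{D_L(\tau)}\le\frac{2\|X\|}{\tau}+\|Y\|\le C\,(1+\sqrt\Lambda).
\end{equation}
As $\Lambda\ge1/\lambda_8\ge c$, this gives $D_L(\tau)\le C/\Lambda$.

For $\alpha<1/2$ we have $\lambda_R\le1/(1-2\alpha)$, so $\Lambda\ge c\ln\tau_*$. For $\alpha=1/2$ we have $\lambda_R\le1+\ln R$, so $\Lambda\ge c\ln\ln\tau_*$. This proves part (a). \hfill$\square$

\section{Level statistics of the tail energy}

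Finally we examine the proposed source of randomness, in the setting of Ref.~\cite{Li}: an open chain of even length $L$ at half filling. The tail energy of a Fock state $f$ is
\begin{equation}
E_t(f)=V\sum_{r=2}^{L-1}P_r(f)\,r^{-\alpha},
\end{equation}
where $P_r(f)$ counts the pairs of particles at distance $r$. Poisson spacings were reported there for several exponents, among them $\alpha=3$ and $\alpha=9$.

\begin{theorem}\label{T3}
Let $\alpha$ be a positive integer. Outside a fraction $o(1/L)$ of the $\binom L{L/2}$ Fock states, $E_t$ takes at most $e^{L/2+o(L)}$ values. Consequently, the fraction of consecutive spacings that are exactly zero tends to one as $L\to\infty$. This remains true if configurations related by shifts and reflections are counted once.
\end{theorem}

\begin{proof}
First occupy the sites independently with probability $1/2$. Changing one site changes $P_r$ by at most $2$. With $u=\sqrt L\ln L$, the bounded-differences inequality \cite{McDiarmid} gives
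\[
\mathrm{Prob}\big(|P_r-(L-r)/4|>u\big)\le2e^{-(\ln L)^2/2}.
\]
Half filling has probability at least $1/(L+1)$. Hence all but a fraction $o(1/L)$ of the half-filled states satisfy $|P_r-(L-r)/4|\le u$ for every $r$. We count the energies of these states by grouping the distances according to their large prime factors, as is done in counting Egyptian fractions \cite{Egyptian}.

Put $m=\lceil\sqrt{\ln L}\,\rceil$ and take $L$ large. A distance with a prime factor $p>L/m$ has the form $r=p\ell$ with $\ell<m$, and $p$ is unique. The distances belonging to $p$ contribute $Vp^{-\alpha}\sum_\ell P_{p\ell}\,\ell^{-\alpha}$. The last sum is an integer multiple of $(m!)^{-\alpha}$ lying in a fixed interval of length $2mu$. It therefore takes at most $2mu(m!)^\alpha+1=L^{1/2+o(1)}$ values. By the prime number theorem there are at most $\pi(L)=(1+o(1))L/\ln L$ such primes. Together they give at most $e^{L/2+o(L)}$ values.

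Every remaining distance divides
\[
\Delta=\prod_{p\le L/m}p^{\lfloor\log_pL\rfloor}\le L^{\pi(L/m)}=e^{o(L)} .
\]
Their contribution to $E_t/V$ is a multiple of $\Delta^{-\alpha}$ in $[0,L^2]$, so it takes $e^{o(L)}$ values. This proves the first statement.

Since $\ln2>1/2$, the total number of distinct energies is $o\big(L^{-1}\binom L{L/2}\big)$. Shifts and reflections identify at most $2L$ configurations, so this is a vanishing fraction of the number of levels.
\end{proof}

The limiting spacing distribution is thus a delta function at zero. The estimate is asymptotic and is compatible with Poisson-like data for short chains. It concerns the tail energies alone, and not the spectrum of the full Hamiltonian.

\section{Conclusions}

For every exponent and every nonzero strength, a power-law tail leaves energy and particle number as the only few-body or quasi-local charges of the hard-core lattice gas, and it allows no oscillating mode of either type. For $\alpha\le1/2$ it also forces the current to relax at infinite temperature. Both conclusions follow from the force of distant particles. The first holds for the dipolar chain, although its tail energies are massively degenerate.

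For $\alpha>1/2$ we have not excluded charges with slow power-law tails at arbitrarily high order, so the vanishing of the dipolar Drude weight remains open. Theorem~\ref{T2}(b) shows how extended such charges would have to be. The Wigner-Dyson statistics and the equilibration of the on-site density seen in Ref.~\cite{Li} also remain unproved.

\end{document}
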